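\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\HL}{M_{\mathrm{HL}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The circular maximal theorem for Heisenberg radial functions]{A short proof of the circular maximal theorem\\ for Heisenberg radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beltran, Guo, Hickman and Seeger proved that the circular maximal operator on $\bbH^1$ is $L^p$ bounded on Heisenberg radial functions for $p>2$. We give a short proof of this theorem. The degeneracy of the operator is handled by the energy identity for the wave equation on null planes, and no decomposition other than the usual Littlewood--Paley one is needed.
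\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $b\neq 0$. The Heisenberg group $\bbH^1$ is the set $\R\times\R^2$ with the product
\[
(u,x)\cdot(v,y):=(u+v+b\,x^{\top}Jy,\;x+y),\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
With $\mu$ the rotation invariant probability measure on $S^1$, the circular means of a continuous function $f$ on $\bbH^1$ and their maximal function are
\[
f*\mu_t(u,x):=\int_{S^1}f(u-tb\,x^{\top}Jy,\;x-ty)\,\ud\mu(y),\qquad Mf:=\sup_{t>0}|f*\mu_t|.
\]

Nevo and Thangavelu \cite{NeT} initiated the study of such operators on the groups $\bbH^n$, as counterparts of the Euclidean maximal functions of Stein \cite{Stein76} and Bourgain \cite{Bourgain}. When $n\ge2$, boundedness on $L^p$ holds exactly for $p>\frac{2n}{2n-1}$, by work of M\"uller and Seeger \cite{MS} and of Narayanan and Thangavelu \cite{NaT}. For general functions on $\bbH^1$ the question is still listed as open in \cite{Ryu}. Beltran, Guo, Hickman and Seeger \cite{BGHS} answered it for \emph{$\bbH$-radial} functions, that is, for those $f(u,x)$ which depend only on $u$ and $|x|$. The purpose of this note is to give a simple proof of their theorem.

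\begin{theorem}[\cite{BGHS}]\label{main theorem}
Let $2<p\le\infty$. Every continuous $\bbH$-radial function $f$ satisfies
\[
\|Mf\|_{L^p(\bbH^1)}\le C_p\|f\|_{L^p(\bbH^1)}.
\]
\end{theorem}

Two earlier proofs are available. The one in \cite{BGHS} decomposes the operator according to the size of its rotational and cinematic curvatures. It then develops two-parameter estimates for oscillatory integrals with fold singularities and applies variable coefficient local smoothing. A simpler proof, which is the closest work to ours, was found by J.~Lee and S.~Lee \cite{LL} in the course of proving $L^p$--$L^q$ bounds. They observed that for $\bbH$-radial $f$ the means $f*\mu_t$ are Euclidean circular means, whose centre and radius depend on $t$ and $r=|x|$. This dependence is singular at $r=t$. They treat the ranges $r\ll t$, $r\sim t$ and $r\gg t$ separately, and decompose further near the singular set.

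We start from the observation of Lee and Lee, and we follow the scheme of Mockenhaupt, Seeger and Sogge \cite{MSS} for passing from space-time bounds to maximal bounds. What is new is the treatment of a single frequency: one weighted inequality (Lemma~\ref{trace lemma}) covers all $r$ and $t$, and its singular term is controlled by a classical energy identity (Lemma~\ref{energy lemma}).

Apart from textbook facts, the only result we quote is the non-sharp $L^4$ local smoothing estimate of \cite{MSS} for the Euclidean wave equation (Theorem~\ref{local smoothing}). Both earlier proofs also rest on local smoothing estimates. An input of this kind is to be expected, because Theorem~\ref{main theorem} contains Bourgain's circular maximal theorem; see the remark in \S\ref{sec:circles}.

\subsection*{\it Structure of the paper} Section~\ref{sec:strategy} outlines the argument. Section~\ref{sec:reduction} passes to the plane and states the key estimate, Proposition~\ref{local proposition}, which is proved in Sections~\ref{sec:L2} and~\ref{sec:Lq}. Section~\ref{sec:global} sums over scales and frequencies.

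\subsection*{\it Notational conventions} We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the Lebesgue exponents and on fixed cutoff functions. The subscripts $s,u,R,\alpha,\beta$ on the functions $V$ and $H$ below denote partial derivatives. The Hardy--Littlewood maximal operator on $\R$ or $\R^2$ is denoted by $\HL$.

\section{Proof strategy}\label{sec:strategy}

In suitable coordinates, $f*\mu_t$ is the mean of a function $g$ over the circle in the plane with centre $(\frac{r^2+t^2}{2},u)$ and radius $rt$. The horizontal diameter of this circle runs from
\[
\beta=\tfrac12(t-r)^2\qquad\text{to}\qquad\alpha=\tfrac12(t+r)^2 .
\]
Regard the mean as a function $H(\alpha,\beta,u)$. It solves a wave equation, up to lower order terms, and $\alpha,\beta$ are null coordinates for that equation.

Suppose that the radius is about $1$ and that $g$ has frequency about $\lambda$. We bound the supremum over $t$ by integrating
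\[
\partial_t=(t+r)\partial_\alpha+(t-r)\partial_\beta,
\]
and then change variables from $(r,t)$ to $(\alpha,\beta)$. The Jacobian $2(t+r)(t-r)$ vanishes at $r=t$. In the $\partial_\beta$ term this zero is cancelled by the coefficient $t-r$. (Compare the use made in \cite{MS, BGHS} of a $t$-derivative that vanishes on the singular set.) In the $\partial_\alpha$ term it leaves the weight $\beta^{-1/2}$.

Now $\partial_\alpha$ is tangent to the null planes $\{\beta=\text{constant}\}$, and the energy flux through such a plane controls the $L^2$ norm of $H_\alpha$ on it, with no loss. Since $\beta^{-1/2}$ fails to be square integrable only logarithmically, the singularity costs a factor $(\log\lambda)^{1/2}$. Local smoothing gains a power of $\lambda$, which absorbs this factor.

\section{Reduction to circular means in the plane}\label{sec:reduction}

\subsection{$\bbH$-radial functions and Euclidean circles}\label{sec:circles}
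For $g$ continuous on $\R^2$ and $R>0$ set
\[
A_Rg(s,u):=\frac1{2\pi}\int_0^{2\pi}g(s-R\cos\vartheta,\,u-R\sin\vartheta)\,\ud\vartheta .
\]
Equip $(0,\infty)\times\R$ with the measure $\ud\nu:=r\,\ud r\,\ud u$ and define
\[
\cM g(r,u):=\sup_{t>0}\Big|A_{rt}g\Big(\frac{r^2+t^2}2,u\Big)\Big|.
\]

\begin{theorem}\label{plane theorem}
If $2<p<\infty$ and $g\in C_c(\R^2)$, then $\|\cM g\|_{L^p(\nu)}\lesssim\|g\|_p$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{plane theorem} implies Theorem~\ref{main theorem}]
This is the reduction of \cite[\S2.1]{LL}. The case $p=\infty$ is trivial, so let $p<\infty$. By positivity and monotone convergence we may assume that $f\geq0$ has compact support. Let $g\in C_c(\R^2)$ be the function, even in its first variable, for which $f(bu,x)=g(|x|^2/2,u)$. If $x=r\omega$ with $\omega\in S^1$, and $y=\omega\cos\vartheta+J^{\top}\omega\sin\vartheta$, then
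\[
x^{\top}Jy=r\sin\vartheta,\qquad \tfrac12|x-ty|^2=\tfrac12(r^2+t^2)-rt\cos\vartheta .
\]
Hence $f*\mu_t(bu,x)=A_{rt}g(\frac{r^2+t^2}{2},u)$. Polar coordinates give
\[
\|Mf\|_p^p=2\pi|b|\,\|\cM g\|_{L^p(\nu)}^p,\qquad \|f\|_p^p=\pi|b|\,\|g\|_p^p. \qedhere
\]
\end{proof}

\begin{remark}
Given $g\in C_c(\R^2)$, the translate $g(\cdot-a,\cdot)$ is supported in $\{s>0\}$ for large $a$, and so comes from an $\bbH$-radial function. For $r=\sqrt{2(a+s)}$ and $t=R/r$ the corresponding mean equals $A_Rg(s+t^2/2,u)$, which tends to $A_Rg(s,u)$ as $a\to\infty$. By Fatou's lemma, Theorem~\ref{main theorem} therefore implies the $L^p$ bound for $\sup_{R>0}|A_Rg|$. In particular the range $p>2$ cannot be enlarged.
\end{remark}

\subsection{A local estimate}
For $k\in\Z$, define $\cM_k$ in the same way as $\cM$, but with the supremum restricted to those $t$ for which $2^k\le rt\le2^{k+1}$. Thus we localise the radius $rt$ and not the parameter $t$. From now on fix
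\[
2<q\le4,\qquad \gamma:=1+\frac q2 .
\]

\begin{proposition}\label{local proposition}
There is $\varepsilon=\varepsilon(q)>0$ with the following property. If $\lambda\ge2$ and $g$ is a real Schwartz function with $\hat g$ supported in $\{\lambda/2\le|\xi|\le2\lambda\}$, then
\[
\int(\cM_0g)^\gamma\,\ud\nu\lesssim\lambda^{-\varepsilon}\big(\|g\|_q^q+\|g\|_2^2\big).
\]
\end{proposition}

Until the end of Section~\ref{sec:Lq}, $g$ and $\lambda$ are as in this proposition.

\subsection{Null coordinates}
Fix a real $\chi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$, and put
\[
V(s,u,R):=A_Rg(s,u),\qquad H(\alpha,\beta,u):=\chi(R)V(s,u,R),
\]
where $\alpha=s+R$ and $\beta=s-R$. Then $H$ is a real Schwartz function on $\R^3$, supported where $1\le\alpha-\beta\le8$.

\begin{lemma}\label{trace lemma}
We have
\[
\int(\cM_0g)^\gamma\,\ud\nu\le\frac\gamma2\iiint_{0<\beta<\alpha}|H|^{q/2}\Big(\sqrt{\frac\alpha\beta}\,|H_\alpha|+|H_\beta|\Big)\,\ud\alpha\,\ud\beta\,\ud u .
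\]
\end{lemma}

\begin{proof}
Let $\alpha=(t+r)^2/2$ and $\beta=(t-r)^2/2$. For fixed $(r,u)$, the function $t\mapsto H(\alpha,\beta,u)$ vanishes for small $t>0$, and equals $A_{rt}g(\frac{r^2+t^2}2,u)$ when $1\le rt\le2$. The fundamental theorem of calculus, applied to $|H|^\gamma$, gives
\[
\cM_0g(r,u)^\gamma\le\gamma\int_0^\infty|H|^{q/2}\big((t+r)|H_\alpha|+|t-r||H_\beta|\big)\,\ud t .
\]
Integrate this against $r\,\ud r\,\ud u$. The map $(r,t)\mapsto(\alpha,\beta)$ takes each of the sectors $\{0<r<t\}$ and $\{0<t<r\}$ diffeomorphically onto $\{0<\beta<\alpha\}$, and $\ud\alpha\,\ud\beta=2(t+r)|t-r|\,\ud r\,\ud t$. After this change of variables each sector contributes the integrand
\[
\frac\gamma2|H|^{q/2}\Big(\frac{r}{|t-r|}|H_\alpha|+\frac r{t+r}|H_\beta|\Big).
\]
The two preimages of $(\alpha,\beta)$ differ by an interchange of $r$ and $t$, so adding the two contributions replaces each numerator $r$ by $t+r$. Finally, $(t+r)/|t-r|=\sqrt{\alpha/\beta}$.
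\end{proof}

\section{Proof of Proposition~\ref{local proposition}: $L^2$ bounds}\label{sec:L2}

The operator $A_R$ has Fourier multiplier $J_0(R|\xi|)$. The Bessel function $J_0$ solves $J_0''+\rho^{-1}J_0'+J_0=0$, and for $\rho\ge1/4$ it can be written as
\begin{equation}\label{Bessel}
J_0(\rho)=\sum_\pm e^{\pm i\rho}a_\pm(\rho),\qquad |a_\pm^{(n)}(\rho)|\le C_n\rho^{-1/2-n}\quad(n\ge0);
\end{equation}
see \cite[Chapter VIII]{SteinBook}. The differential equation for $J_0$ gives Darboux's classical equation for circular means,
\begin{equation}\label{Darboux}
V_{RR}+R^{-1}V_R=V_{ss}+V_{uu}.
\end{equation}
The next lemma is the standard energy flux estimate through null planes, applied to this equation.

\begin{lemma}\label{energy lemma}
Let $E(\beta):=\iint_{\R^2}H_\alpha(\alpha,\beta,u)^2\,\ud\alpha\,\ud u$. Then
\[
\|\nabla H\|_{L^2(\R^3)}^2+\sup_{\beta\in\R}E(\beta)\lesssim\lambda\|g\|_2^2 .
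\]
\end{lemma}

\begin{proof}
By \eqref{Bessel}, $|J_0(\rho)|+|J_0'(\rho)|\lesssim\rho^{-1/2}$. Plancherel's theorem therefore shows that $V$ and its first derivatives have norm $O(\lambda^{1/2}\|g\|_2)$ in $L^2(\R^2\times[1/2,4])$. This proves the bound for $\nabla H$.

Since $\partial_s^2-\partial_R^2=4\partial_\alpha\partial_\beta$, equation \eqref{Darboux} yields
\[
4H_{\alpha\beta}+H_{uu}=G,\qquad\text{where}\quad G:=(R^{-1}\chi-2\chi')V_R-\chi''V,
\]
and by the previous paragraph $\|G\|_2\lesssim\lambda^{1/2}\|g\|_2$. For each $\beta$, an integration by parts in $u$ gives
\[
\iint H_\alpha H_{uu}\,\ud\alpha\,\ud u=-\frac12\iint\partial_\alpha(H_u^2)\,\ud\alpha\,\ud u=0 .
\]
Consequently
\[
E'(\beta)=2\iint H_\alpha H_{\alpha\beta}\,\ud\alpha\,\ud u=\frac12\iint H_\alpha G\,\ud\alpha\,\ud u .
\]
As $E$ vanishes at infinity, $\sup E\le\frac12\|H_\alpha\|_2\|G\|_2\lesssim\lambda\|g\|_2^2$.
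\end{proof}

\section{Proof of Proposition~\ref{local proposition}: $L^q$ theory}\label{sec:Lq}

\subsection{Local smoothing}
We use the following theorem. It is usually stated for the time interval $[1,2]$, from which the version below follows by rescaling.

\begin{theorem}[\cite{MSS}]\label{local smoothing}
Let $\sigma>1/8$ and $\lambda\ge1$. If $h$ is a Schwartz function on $\R^2$ with $\hat h$ supported in $\{\lambda/4\le|\xi|\le4\lambda\}$, then
\[
\Big(\int_{1/2}^4\big\|e^{\pm iR\sqrt{-\Delta}}h\big\|_4^4\,\ud R\Big)^{1/4}\le C_\sigma\lambda^\sigma\|h\|_4 .
\]
\end{theorem}

We take $\sigma=1/6$, although any $\sigma<1/4$ would serve.

\begin{lemma}\label{Lq lemma}
Let $m(\beta):=\iint_{\R^2}|H(\alpha,\beta,u)|^q\,\ud\alpha\,\ud u$ and $\delta:=(q-2)/6$. Then
\[
\int_\R m(\beta)\,\ud\beta=\|H\|_q^q\lesssim\lambda^{-1-\delta}\|g\|_q^q,\qquad\quad \sup_{\beta\in\R}m(\beta)\lesssim\lambda\|g\|_q^q .
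\]
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$. The operators with multipliers $e^{\pm iR|\xi|}\psi(|\xi|/\lambda)$ are uniformly bounded on $L^2$. Interpolating this with Theorem~\ref{local smoothing} gives
\[
\int_{1/2}^4\big\|e^{\pm iR\sqrt{-\Delta}}g\big\|_q^q\,\ud R\lesssim\lambda^{(q-2)/3}\|g\|_q^q .
\]
For $1/2\le R\le4$, the bounds in \eqref{Bessel} show that the multipliers $a_\pm(R|\xi|)\psi(|\xi|/\lambda)$ have kernels with $L^1$ norm $O(\lambda^{-1/2})$. Thus
\[
\|A_Rg\|_q\lesssim\lambda^{-1/2}\sum_\pm\big\|e^{\pm iR\sqrt{-\Delta}}g\big\|_q .
\]
The first assertion follows, because $-\frac q2+\frac{q-2}3=-1-\delta$.

For the second, note that $|\nabla V|\lesssim A_R|\nabla g|$ pointwise. Minkowski's and Bernstein's inequalities then give the crude bounds $\|H\|_q\lesssim\|g\|_q$ and $\|\nabla H\|_q\lesssim\lambda\|g\|_q$. Hence
\[
\sup m\le\int_\R|m'(\beta)|\,\ud\beta\le q\|H\|_q^{q-1}\|H_\beta\|_q\lesssim\lambda\|g\|_q^q. \qedhere
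\]
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Proposition~\ref{local proposition}]
On the support of $H$ we have $\alpha\le\beta+8$. So $\sqrt{\alpha/\beta}\le3$ when $\beta\ge1$, and $\sqrt{\alpha/\beta}\le3\beta^{-1/2}$ when $0<\beta<1$. Lemma~\ref{trace lemma} and the Cauchy--Schwarz inequality give
\begin{equation}\label{two terms}
\int(\cM_0g)^\gamma\,\ud\nu\lesssim\|H\|_q^{q/2}\|\nabla H\|_2+(\sup E)^{1/2}\int_0^1\Big(\frac{m(\beta)}\beta\Big)^{1/2}\ud\beta .
\end{equation}
Split the last integral at $\beta=\lambda^{-4}$ and apply Cauchy--Schwarz on $[\lambda^{-4},1]$. By Lemma~\ref{Lq lemma},
\begin{align*}
\int_0^1\Big(\frac{m(\beta)}\beta\Big)^{1/2}\ud\beta
&\le2\lambda^{-2}(\sup m)^{1/2}+(4\log\lambda)^{1/2}\|H\|_q^{q/2}\\
&\lesssim(\log\lambda)^{1/2}\lambda^{-(1+\delta)/2}\|g\|_q^{q/2}.
\end{align*}
Inserting this in \eqref{two terms}, and using Lemmas~\ref{energy lemma} and~\ref{Lq lemma} for the other factors, we obtain
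\[
\int(\cM_0g)^\gamma\,\ud\nu\lesssim(\log\lambda)^{1/2}\lambda^{-\delta/2}\|g\|_q^{q/2}\|g\|_2 .
\]
Since $\|g\|_q^{q/2}\|g\|_2\le\|g\|_q^q+\|g\|_2^2$, the proposition holds with $\varepsilon=\delta/3$.
\end{proof}

\section{The global maximal function}\label{sec:global}

The remaining steps are standard. Given $2<p<\infty$, choose $2<q<\min\{p,4\}$. We first prove that every real $g\in C_c(\R^2)$ satisfies
\begin{equation}\label{weak bound}
\nu\{\cM g>1\}\lesssim\|g\|_q^q+\|g\|_2^2 .
\end{equation}
Let $\eta\in C_c^\infty(\R^2)$ be real and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le n}$ be the operator with multiplier $\eta(2^{-n}\xi)$, and let $P_n:=P_{\le n}-P_{\le n-1}$. Each $P_ng$ is a real Schwartz function, and for every $k$ we have $g=P_{\le-k}g+\sum_{j\ge1}P_{j-k}g$ with uniform convergence. Hence $\cM g\le\cM_{\mathrm{low}}g+\cM_{\mathrm{high}}g$, where
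\[
\cM_{\mathrm{low}}g:=\sup_{k\in\Z}\cM_kP_{\le-k}g,\qquad \cM_{\mathrm{high}}g:=\sum_{j\ge1}\sup_{k\in\Z}\cM_kP_{j-k}g .
\]

\subsection*{The high frequencies}
For any $h$ we have $\cM_kh(2^{k/2}r,2^ku)=\cM_0[h(2^k\cdot)](r,u)$. The dilation $(r,u)\mapsto(2^{k/2}r,2^ku)$ scales $\nu$ by $2^{2k}$, which is also the factor by which $y\mapsto2^ky$ scales Lebesgue measure on $\R^2$. Thus Proposition~\ref{local proposition} with $\lambda=2^j$ gives
\[
\int(\cM_kP_{j-k}g)^\gamma\,\ud\nu\lesssim2^{-j\varepsilon}\big(\|P_{j-k}g\|_q^q+\|P_{j-k}g\|_2^2\big).
\]
The inequality $\big(\sum_n\|P_ng\|_a^a\big)^{1/a}\lesssim\|g\|_a$ holds for $2\le a\le\infty$, by interpolation between the two endpoints. Bounding the supremum in $k$ by the $\ell^\gamma$ norm and then summing in $j$, we get
\begin{equation}\label{high}
\|\cM_{\mathrm{high}}g\|_{L^\gamma(\nu)}\lesssim\sum_{j\ge1}2^{-j\varepsilon/\gamma}\big(\|g\|_q^q+\|g\|_2^2\big)^{1/\gamma}\lesssim\big(\|g\|_q^q+\|g\|_2^2\big)^{1/\gamma}.
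\end{equation}

\subsection*{The low frequencies}
Let $R=rt\in[2^k,2^{k+1}]$. The kernel of $P_{\le-k}$ is $O(R^{-2}(1+|y|/R)^{-4})$. This bound is stable under translations by $O(R)$, so the kernel of $A_RP_{\le-k}$ obeys it too. Therefore
\begin{equation}\label{low kernel}
\Big|A_RP_{\le-k}g\Big(\frac{r^2+t^2}2,u\Big)\Big|\lesssim\iint\frac{|g(\frac{r^2+t^2}2-s,\,u-v)|}{R^2(1+|(s,v)|/R)^4}\,\ud s\,\ud v .
\end{equation}
If $t\le r$, then $t^2\le R$, and the right-hand side is $O(\HL g(r^2/2,u))$. If $t>r$, set $N(u):=\|g(\cdot,u)\|_{L^2(\R)}$. Cauchy--Schwarz in $s$ bounds the right-hand side of \eqref{low kernel} by a constant times
\[
R^{-1/2}\int\frac{N(u-v)}{R(1+|v|/R)^2}\,\ud v\lesssim R^{-1/2}\HL N(u)\le r^{-1}\HL N(u).
\]
So $\cM_{\mathrm{low}}g(r,u)\lesssim\HL g(r^2/2,u)+r^{-1}\HL N(u)$. The first term has $L^2(\nu)$ norm at most $\|\HL g\|_2$. For the second term and any $c>0$,
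\[
\nu\{(r,u):r^{-1}\HL N(u)>c\}=\frac{\|\HL N\|_2^2}{2c^2}.
\]
Since $\|N\|_2=\|g\|_2$, the Hardy--Littlewood maximal theorem gives
\[
\nu\{\cM_{\mathrm{low}}g>1/2\}\lesssim\|g\|_2^2 .
\]
Together with \eqref{high} and Chebyshev's inequality, this proves \eqref{weak bound}.

\begin{proof}[Proof of Theorem~\ref{plane theorem}]
We use Marcinkiewicz's truncation argument. For $g\in C_c(\R^2)$ and $\tau>0$, let $g_\tau:=\max\{|g|/\tau-1,0\}\in C_c(\R^2)$. Then $|g|\le\tau(1+g_\tau)$, and so $\cM g\le\tau(1+\cM g_\tau)$. By \eqref{weak bound},
\[
\nu\{\cM g>2\tau\}\le\nu\{\cM g_\tau>1\}\lesssim\int(g_\tau^q+g_\tau^2)\le2\tau^{-q}\int_{|g|>\tau}|g|^q .
\]
Multiply by $\tau^{p-1}$ and integrate over $\tau>0$. As $p>q$, this gives
\[
\|\cM g\|_{L^p(\nu)}^p\lesssim\int|g|^q\int_0^{|g|}\tau^{p-q-1}\,\ud\tau=\frac{\|g\|_p^p}{p-q}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman and A. Seeger, \emph{The circular maximal operator on Heisenberg radial functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 501--568; arXiv:1912.11718.

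\bibitem{Bourgain} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{LL} J. Lee and S. Lee, \emph{$L^p$--$L^q$ estimates for the circular maximal operator on Heisenberg radial functions}, Math. Ann. \textbf{385} (2023); arXiv:2107.01089.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Wave front sets, local smoothing and Bourgain's circular maximal theorem}, Ann. of Math. (2) \textbf{136} (1992), 207--218.

\bibitem{MS} D. M\"uller and A. Seeger, \emph{Singular spherical maximal operators on a class of two step nilpotent Lie groups}, Israel J. Math. \textbf{141} (2004), 315--340.

\bibitem{NaT} E. K. Narayanan and S. Thangavelu, \emph{An optimal theorem for the spherical maximal operator on the Heisenberg group}, Israel J. Math. \textbf{144} (2004), 211--219.

\bibitem{NeT} A. Nevo and S. Thangavelu, \emph{Pointwise ergodic theorems for radial averages on the Heisenberg group}, Adv. Math. \textbf{127} (1997), 307--334.

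\bibitem{Ryu} J. Ryu, \emph{Perturbed Nevo--Thangavelu maximal functions on two-step nilpotent groups}, preprint (2026), arXiv:2611.28400.

\bibitem{Stein76} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{SteinBook} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
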